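\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cf}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Ind}{\widehat{\mathrm{Ind}}}
\newcommand{\pdo}{\psi\mathrm{do}}

\begin{document}

\title[Zeta forms and arbitrary elliptic families]{Zeta Forms and the Local Index Theorem for Arbitrary Elliptic Families}
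\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and Preliminaries}

Let $P$ be an odd self-adjoint elliptic pseudodifferential operator ($\pdo$) of positive order, acting on a super bundle over a closed manifold. There are two classical formulas for the index of $P^+$. That of Atiyah, Bott and Seeley reads it from the zeta function of $P^2$ at $s=0$, or equivalently from the constant term of the heat supertrace. That of Atiyah and Singer integrates a characteristic form of the principal symbol. For compatible Dirac operators the two integrands coincide, and this is the local index theorem. For other operators it fails, for instance for the Dolbeault operator of a general Hermitian metric \cite{GNP}.

For a family of operators both formulas produce differential forms on the parameter space, and the discrepancy between them survives integration over the fibres. We compute this discrepancy for every elliptic family, and then show how to remove it.

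\vskip 2mm

Let $\pi:M\to B$ be a smooth fibration with closed fibres of dimension $n\geq1$, and let $V=T(M/B)$. No orientation or spin structure is assumed. Fix a metric on $V$ and a horizontal distribution. They determine a metric connection $\nabla^V$ on $V$, with curvature $R$ \cite[\S10.1]{BGV}. Let $E=E^+\oplus E^-$ be a non-zero Hermitian super bundle over $M$, with grading involution $\tau$ and unitary connection $\nabla^E$. These data induce a connection $\nabla$ on the bundle $\pi_*(E)$ of $E$-valued half-densities along the fibres.

Let $P$ be a smooth family of odd self-adjoint classical elliptic $\pdo$s on $\pi_*(E)$, of any real order $r>0$, with principal symbol $\sigma$. A superconnection $\A$ is adapted to $P$ if $\A-\nabla$ is a family of $\pdo$s with form coefficients and $\A_{[0]}=P$. We put
$$\A_t=\sum_i t^{(1-i)/2}\A_{[i]},\qquad \ch(\A_t)=\Str(e^{-\A_t^2}),$$
and write $\LIM$ for the constant term of an asymptotic expansion as $t\to0+$.

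Suppose for the moment that $\Ker P$ has constant dimension. Let $\Pi$ be the orthogonal projection onto it and let $\nabla^0=\Pi\A_{[1]}\Pi$. Scott \cite[Theorem 1.1]{Sc} proved that the zeta form $\zeta(\A^2,s)=\Str((\A^2)^{-s})$ is canonically exact. From its values at $s=0,-1,-2,\ldots$ he derived the transgression formula
\begin{equation}\label{e:scott}
\begin{gathered}
\ch(\Ker P,\nabla^0)=\LIM_{t\to0}\ch(\A_t)-d\eta(\A),\\
\eta(\A)=\LIM_{t\to0}\int_t^\infty\Str(\dot\A_u e^{-\A_u^2})\,du .
\end{gathered}
\end{equation}
The form $\LIM\ch(\A_t)$ is the fibre integral of a coefficient in a resolvent expansion. It is evaluated in \cite{Sc} only for the Bismut superconnection of a Dirac family, where it is a true limit, given by the local family index theorem \cite{B,BGV}. The same restriction applies to the formula in \cite[Theorem 1.4]{Sc} for the limit of the zeta-Chern form $c_\zeta(\A_t)=\mathrm{sdet}_\zeta(I+\A_t^2)$.

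The form one would like to see in \eqref{e:scott} is that of Atiyah and Singer \cite{AS4}, written with Quillen's Chern character of the symbol \cite{Q}:
\begin{equation}\label{e:AS}
\Omega=\int_{M/B}\Theta,\qquad
\Theta=(2\pi i)^{-n}\,\Td\wedge\int_{V^*/M}\str\, e^{-(\nabla^E+\sigma)^2},
\end{equation}
where $\Td=\det\big(R/(1-e^{-R})\big)$. The fibres of $V^*\to B$ are oriented by $d\xi_1dx^1\cdots d\xi_ndx^n$. Accordingly $\int_{V^*/M}$ sends $\alpha\wedge f\,d\xi_1\cdots d\xi_n$ to $\varepsilon_n\,\alpha\int f\,d\xi$, where $\varepsilon_n=(-1)^{n(n+1)/2}$. The singularity at $\xi=0$ is integrable, and $\Theta$ is a smooth closed form on $M$ twisted by the orientation bundle of $V$. For such a form $\omega$ we write $\omega^{\tp}$ for the component of vertical degree $n$. It is a vertical density with values in $\pi^*(\wedge T^*B)$.

We call a form on $M$ \emph{local} if its value at $x$ is the integral over $V_x^*$ of a universal expression in finitely many derivatives, at $x$, of the geometric data and of finitely many homogeneous terms of the symbol of $P$. We collect the relevant zeta values in the form
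\begin{equation}\label{e:Z}
Z(F)=\sum_{k\geq0}\frac{(-1)^k}{k!}\,\zeta(F,s)_{[2k]}\Big|_{s=-k}.
\end{equation}
For $F=\A^2$ these are, up to the signs, the terms of Scott's sum $\sum\zeta(\A^2,-k)/k!$ which are unchanged by rescaling. Throughout, $\epsilon$ denotes some positive number, and estimates hold locally uniformly with all derivatives on $M$ or $B$.

\begin{thm}\label{t:1}
Let $P$ be any elliptic family as above and let $\A=\nabla+P$. There are local forms $\Xi_0,\ldots,\Xi_N$ on $M$, given by \eqref{e:Xi}, such that the heat kernel satisfies
\begin{equation}\label{e:main}
\str K(e^{-\A_t^2})(x,x)=\Big(\Theta+\sum_{j=0}^N t^{-j/2r}\,d\,\Xi_j\Big)^{\tp}(x)+O(t^\epsilon)
\end{equation}
as $t\to0+$. Hence, with $\gamma_j=\int_{M/B}\Xi_j$,
\begin{equation}\label{e:mainint}
\ch(\A_t)=\Omega+\sum_{j=0}^N t^{-j/2r}\,d\gamma_j+O(t^\epsilon).
\end{equation}
If $\Ker P$ has constant dimension, then $\zeta(\A^2,s)_{[2k]}$ is regular at $s=-k$, and
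\begin{gather}
Z(\A^2)=\Omega-\ch(\Ker P,\nabla^0)+d\gamma_0,\label{e:mainzeta}\\
\ch(\Ker P,\nabla^0)=\Omega-d\widehat\eta,\qquad \widehat\eta:=\eta(\A)-\gamma_0 .\label{e:maintrans}
\end{gather}
\end{thm}

The exact terms can be absorbed into the superconnection. Every elliptic family then has a substitute for the Bismut superconnection, and the zeta form identity becomes the local family index formula itself.

\begin{thm}\label{t:2}
For every $P$ there is a superconnection
$$\B=\nabla+P+\sum_a\omega_a\,\tau f_a(P^2)$$
adapted to $P$, constructed without further choices and compatibly with base change, for which
\begin{equation}\label{e:limit}
\ch(\B_t)=\Omega+O(t^\epsilon)\qquad(t\to0+).
\end{equation}
Here the sum is finite, the $\omega_a$ are odd forms on $B$, and the $f_a(P^2)$ are classical $\pdo$s with $f_a(0)=0$. With no condition on $\Ker P$, one has $Z(\B^2+\mu)=\Omega$ for every $\mu>0$, and
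\begin{equation}\label{e:chern}
\lim_{t\to0+}c_\zeta(\B_t)=\exp\Big(-\sum_{k\geq1}(k-1)!\,\Omega_{[2k]}\Big).
\end{equation}
If $\Ker P$ has constant dimension, then
\begin{equation}\label{e:Bzeta}
Z(\B^2)=\Omega-\ch(\Ker P,\nabla^0)=d\widehat\eta .
\end{equation}
\end{thm}

Neither the exact terms in Theorem \ref{t:1} nor the use of pseudodifferential terms in Theorem \ref{t:2} can be avoided.

\begin{prop}\label{p:sharp}
There is a first order elliptic family $P$ on the two-torus, with $\Omega=0$ for every choice of the geometric data, which has the following property. If $\A$ is adapted to $P$ and $\A_{[1]}$ is a differential operator, then $\ch(\A_t)_{[2]}$ diverges as $t\to0+$ and $\LIM\ch(\A_t)_{[2]}\neq0$.
\end{prop}

Equation \eqref{e:maintrans} sees only $d\widehat\eta$. The form $\widehat\eta$ itself is described by differential $K$-theory. In Section 5 we attach to $P$ an analytic index in the group $\widehat K(B)$, and to $\sigma$ and the geometric data a topological index, defined by the Thom isomorphism.

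\begin{thm}\label{t:3}
If $B$ is compact, then $\Ind_a(P)=\Ind_t(\sigma)$ in $\widehat K(B)$ for every elliptic family $P$. In particular, if $\Ker P$ has constant dimension, then
$$[\Ker P,\nabla^0,\widehat\eta\,]=\Ind_t(\sigma).$$
\end{thm}

For Dirac families the counterpart of \eqref{e:limit} is Bismut's theorem \cite{B}. For spin$^c$ Dirac families the counterpart of Theorem \ref{t:3} is the theorem of Freed and Lott \cite{FL}, which uses the eta form of \cite{BC}. Paycha and Scott \cite{PS} and Mickelsson and Paycha \cite{MP} express Chern forms of superconnections through the Wodzicki residue, and Melrose and Rochon \cite{MR} construct eta forms for self-adjoint pseudodifferential families. To our knowledge, the identification of such spectral forms with $\Omega$ for a general elliptic family was known only in cohomology. On the algebraic side, Nest and Tsygan \cite{NT} and Perrot \cite{Pe} derive the Atiyah--Singer class from formal symbol calculus. Their arguments are local, and are the closest precedent for Section 3, but their conclusions are equalities of cohomology classes.

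Theorem \ref{t:1} is proved by direct calculation, without Clifford algebras or any previous index theorem. The guiding idea is to fix the centre of mass of a loop, as in path integral derivations of the index formula \cite{AG}. It is implemented with the Berezin integrals of Mathai and Quillen \cite{MQ}. Related formal Gaussian integrals occur in \cite{FFS,Pe}. The proof of Theorem \ref{t:3} does use the $K$-theoretic index theorem of \cite{AS4}. It also uses a reduction to disc bundles, modelled on the excision argument of \cite{AS1} and the construction of the transfer in \cite{BG}.

\vskip 2mm

\noindent{\bf Remarks.}\newline
[1] The limit \eqref{e:limit} is a limit of forms on $B$. It cannot in general hold pointwise on $M$, since the form degree zero part of the heat kernel depends on $P$ alone. The $\omega_a$ involve global spectral data, and we do not claim that $\B$ equals the Bismut superconnection when $P$ is a Dirac family.

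\noindent[2] For an arbitrary superconnection adapted to $P$, formula \eqref{e:mainint} holds with the additional exact term given in \eqref{e:CS}.

\section{Asymptotic Expansion of the Heat Trace Form}

By a $\pdo$ we mean a finite sum of classical families of constant real orders. We write $\Str$ for the operator supertrace and $\str$ for the matrix one, and $\N=\{0,1,\ldots\}$. Let $\chi(\xi)$ be a smooth non-decreasing function of $|\xi|$ which vanishes near $0$ and equals $1$ for $|\xi|\geq1$. Symbols in a fibre coordinate $y$ are composed by
$$a\circ b=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha a\,D_y^\alpha b,\qquad D_y=-i\partial_y .$$

We start from the standard heat parametrix (see \cite[Chapter III, \S1]{T}). In a local trivialization with base coordinate $z$, let $\sum_{j\geq0}h_j$ be the formal symbol solving $(\partial_u+P^2)\circ h=0$ with $h|_{u=0}=1$. The term $h_j$ is homogeneous of degree $-j$ in $(\xi,u^{-1/2r})$. For $0\leq u\leq1$ the operator $e^{-uP^2}$ has a kernel which is smooth in all variables off the diagonal, and a symbol $h$ such that
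\begin{equation}\label{e:parametrix}
\partial_u^l\partial_z^\beta\Big(h-\chi\sum_{j<N}h_j\Big)\quad\text{is bounded in }S^{2rl-N}_{1,0}
\end{equation}
for all $l,\beta,N$. Indeed, an asymptotic sum of the $\chi h_j$ solves the heat equation up to a smooth kernel. By Duhamel's formula and the boundedness of $e^{-uP^2}$ on Sobolev spaces, it differs from $e^{-uP^2}$ by a smooth kernel.

Let $\A$ be adapted to $P$ and let $W$ be a $\pdo$ with form coefficients. Then $We^{-u\A^2}$ is a finite sum of integrals over simplices
\begin{equation}\label{e:duhamel}
u^k\int_{\Delta_k}W_0\,e^{-s_0uP^2}W_1\cdots W_k\,e^{-s_kuP^2}\,ds
\end{equation}
with classical $W_i$. By the composition theorem, \eqref{e:parametrix} holds for each of these, with the formally composed symbols and with all orders shifted by $\sum\mathrm{ord}\,W_i$.

An expansion $\sum_\beta a_\beta u^\beta+\sum_{l\in\N}b_lu^l\log u$, with real exponents $\beta\to+\infty$, will be said to be of \emph{heat type}. The next lemma is known \cite{GS}, \cite[Theorem 2.3]{Sc}. We include the proof because we shall refer to it.

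\begin{lem}\label{l:heattype}
$\Str(We^{-u\A^2})$ has an expansion of heat type as $u\to0+$.
\end{lem}

\begin{proof}
The remainder in \eqref{e:parametrix} contributes a function which has as many derivatives at $u=0$ as we wish, if $N$ is large. A term $h$ which is homogeneous of degree $m$ contributes $f(u)=\int\chi h\,d\xi$. Put $\beta=-(n+m)/2r$. By Euler's identity and integration by parts,
$$(u\partial_u-\beta)f=-\frac1{2r}\int(\xi\cdot\partial_\xi\chi)\,h\,d\xi ,$$
which is smooth up to $u=0$. So $f$ is a smooth function plus a multiple of $u^\beta$ if $\beta\notin\N$, or of $u^\beta\log u$ if $\beta\in\N$.
\end{proof}

Now put $v=t^{1/2}$. Let $\Ss$ be the algebra, under $\circ$, of formal series $a=\sum_{j\geq j_0}a_j(y,\xi,v)$, $j\in\mathbb Z$, with the following properties. Each $a_j$ is smooth for $\xi\neq0$, $v\geq0$, and
$$a_j(y,c\xi,c^{-r}v)=c^{-j}a_j(y,\xi,v)\qquad(c>0).$$
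On $|\xi|=1$ its derivatives grow at most polynomially in $v$. At $v=0$ it is a polynomial in $\xi$, necessarily zero if $j>0$. The values are super matrices, whose entries may contain differential forms and other odd variables. The symbols of differential operators belong to $\Ss$, and so does that of $vP$. Let $\Ss_0$ be the ideal of series whose terms, with all derivatives, decrease rapidly on $|\xi|=1$ as $v\to\infty$.

By homogeneity and Taylor's formula in $v$,
\begin{equation}\label{e:atzero}
a_j-a_j|_{v=0}=O(v|\xi|^{r-j})\qquad\text{for bounded }v|\xi|^r .
\end{equation}
So for $a\in\Ss_0$ and $v>0$ we may define
$$\dens(a)=(2\pi)^{-n}\sum_{j\leq n}\int_{\R^n}\str a_j(y,\xi,v)\,d\xi\;|dy| .$$
The $j$th term is proportional to $v^{(j-n)/r}$. Thus $\dens(a)$ is a polynomial in $v^{-1/r}=t^{-1/2r}$.

\begin{lem}\label{l:dens}
The density $\dens(a)$ is invariant under changes of coordinates and frames. If $a\in\Ss$ and $b\in\Ss_0$, then $\dens[a,b]$ is a sum of $y$-derivatives.
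\end{lem}

\begin{proof}
First, $\dens(\partial_{\xi_i}c)=0$ for $c\in\Ss_0$. For only the $c_j$ with $j\leq n-1$ enter, and by \eqref{e:atzero} they produce no boundary term at $\xi=0$.

Under a change of coordinates and frames, $a$ is replaced, after a linear substitution in $\xi$, by $\sum_\alpha g\,(\partial_\xi^\alpha a)\,\varphi_\alpha$. Here $g$ is independent of $\xi$, $\varphi_0=g^{-1}$, and $\varphi_\alpha$ is a polynomial in $\xi$ of degree at most $|\alpha|/2$. For $\alpha\neq0$ we have $\partial_\xi^\alpha\varphi_\alpha=0$, so the corresponding term is a sum of $\xi$-derivatives. This proves invariance.

For the last statement, $\partial_\xi^\alpha a\,D_y^\alpha b$ and $D_y^\alpha a\,\partial_\xi^\alpha b$ differ by a sum of $\xi$- and $y$-derivatives, and $\str$ vanishes on pointwise supercommutators.
\end{proof}

\begin{lem}\label{l:formal}
Let $F\in\Ss$ be even. Suppose that its part of degree zero in the forms and odd variables is $v^2\tilde\sigma^2$ plus terms with $j\geq1$, where $\tilde\sigma(y,\xi)$ is Hermitian and invertible. Let $g(y)$ be an even scalar function. Then the equation
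$$\partial_se=-(F-g)\circ e,\qquad e(0)=1,$$
has a unique formal solution. Its value at $s=1$, denoted $\exp(-(F-g))$, has the form $e^gq$ with $q\in\Ss_0$. Each term of $q$ is a polynomial in the derivatives $\partial_y^\alpha g$, $\alpha\neq0$, whose coefficients depend only on $F$. The constant terms of these polynomials make up $\exp(-F)$.
\end{lem}

\begin{proof}
Put $e(s)=e^{sg}q(s)$. Then $\partial_sq=-F_s\circ q$, where
$$F_s=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha F\cdot e^{-sg}D_y^\alpha e^{sg}.$$
Order the terms of $q$ first by their degree in the forms and odd variables, and then by $j$. For each term, $\partial_s+v^2\tilde\sigma^2$ applied to it is a finite expression in earlier terms. Variation of constants now gives, by induction, existence, uniqueness, homogeneity and the stated dependence on $g$. It also gives a bound $C(1+v)^Ce^{-csv^2}$ on $|\xi|=1$ for each derivative of each term. At $v=0$ all the data are polynomial in $\xi$, and so is the solution.
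\end{proof}

\begin{lem}\label{l:diagonal}
For $\A=\nabla+P$,
$$\str K(e^{-\A_t^2})(x,x)=\dens\exp(-\A_t^2)\,(x)+O(t^\epsilon).$$
\end{lem}

\begin{proof}
We have $\A_t^2=v^2P^2+v[\nabla,P]+\nabla^2$, and $\nabla^2$ is a vertical differential operator. Let $H$ be the symbol of $e^{-\A_t^2}$ near $x$, and let $\sum e_j=\exp(-\A_t^2)$. The Duhamel expansion contains only non-negative powers of $v$. So by \eqref{e:parametrix}, for large $N$, the remainder $\rho=H-\chi\sum_{j\leq N}e_j$ satisfies $\partial_v\rho=O((1+|\xi|)^{-n-1})$ for $0\leq v\leq1$. At $v=0$ the operator is the differential operator $e^{-\nabla^2}$, and $H=\sum_{j\leq0}e_j$ exactly. Hence
$$H-\sum_{j\leq n}e_j=(\rho-\rho|_{v=0})+(\chi-1)\sum_{j\leq n}(e_j-e_j|_{v=0})+\chi\sum_{n<j\leq N}e_j .$$
The first two terms on the right have $\xi$-integral $O(v)$, the second by \eqref{e:atzero}. The third is $O(\min(1,v|\xi|^r)\,|\xi|^{-n-1})$ and vanishes near $\xi=0$, so its integral is $O(v^\epsilon)$. Derivatives in $(z,x)$ are estimated in the same way.
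\end{proof}

We record one more consequence of \eqref{e:parametrix}. Consider operators $We^{-(\nabla'+vP)^2}$, where $W$ is a $\pdo$ and $\nabla'-\nabla$ is a one-form with values in $\pdo$s. They may be cut off on both sides to an open subset of $M$.

\begin{lem}\label{l:compare}
If two such operators have the same formal symbol and are equal at $v=0$, then their supertraces differ by $O(v)$.
\end{lem}

\begin{proof}
Again no negative powers of $v$ occur. By \eqref{e:parametrix} the kernel of the difference is smooth, and is $C^1$ in $v\in[0,1]$. It vanishes at $v=0$.
\end{proof}

\section{The Local Index Density}

In this section we prove \eqref{e:main}. We attach a closed form on $M$ to each member of an affine space of formal superconnections. One member gives the heat density and another gives $\Theta$.

Choose local orthonormal frames of $V$ and $E$, and let $y$ be the resulting coordinate on $V_x$. A \emph{model superconnection} is locally an expression $\D=d+A$. Here $d$ is the exterior derivative of $M$, and $A(x;y,\xi,v)$ is an odd element of $\Ss$, defined for $y$ near $0$, with coefficients in the forms on $M$. Under a change of frames $\D$ is to transform as a superconnection acting on functions $V_x\to E_x$. The form degree zero part of $A$ is to be $v\tilde\sigma$ plus terms with $j\geq1$, where $\tilde\sigma$ is Hermitian and equals $\sigma(x,\xi)$ at $y=0$. The two examples we need are these.

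\begin{enumerate}
\item $\D_0$ is the sum of $v\sigma(x,\xi)$ and the connection which $\nabla^V$ and $\nabla^E$ induce on functions $V_x\to E_x$.
\item $\D_1$ is the pull-back of $\nabla+vP$ to the fibration $M\times_BM\to M$, written near the diagonal in terms of $\exp_x(y)$. Here $E$ is trivialized by radial parallel transport, and half-densities by $|dy|^{1/2}$.
\end{enumerate}

Adjoin to the forms on $M$ odd variables $\psi_1,\ldots,\psi_n$ and even variables $\lambda_i=d\psi_i$. Let $\psi$ transform so that $\psi\cdot y$ is independent of the frame. Define a map $J$, linear over forms on $M$ and functions of $y$, by
\begin{equation}\label{e:J}
J(e^{\lambda\cdot y}\lambda^\alpha\psi_1\cdots\psi_n)=\varepsilon_n\,\partial^\alpha\delta(y),
\end{equation}
and by zero on terms with fewer than $n$ factors $\psi_i$. Then $J$ commutes with $d$ and with $\partial_y$. It annihilates $\lambda$-derivatives, since $\partial^\alpha(y^i\delta)=0$. By Taylor's formula it is therefore unchanged when $\lambda$ is translated by a nilpotent even element independent of $\lambda$. A change of frame acts on $(y,\psi,\lambda)$ by an orthogonal matrix followed by such a translation. So $J$ is invariant up to the determinant of that matrix.

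Apply Lemma \ref{l:formal} to $(\D-\psi\cdot y)^2$, with $g=\lambda\cdot y$, and set
\begin{equation}\label{e:Phi}
\Phi(\D)=\int_{V_x}J\,\dens\exp\big(-(\D-\psi\cdot y)^2\big).
\end{equation}
This is a polynomial in $t^{-1/2r}$ whose coefficients are twisted forms on $M$.

\begin{prop}\label{p:closed}
The form $\Phi(\D)$ is closed. Moreover $\Phi(\D_1)-\Phi(\D_0)=d\,\Xi'$, where $\Xi'$ is the local form
$$\Xi'=\int_0^1\iota_{\partial_\theta}\Phi\big(d\theta\,\partial_\theta+(1-\theta)\D_0+\theta\D_1\big)\,d\theta .$$
\end{prop}

\begin{proof}
Let $e(s)$ be the formal heat symbol in \eqref{e:Phi}. The commutator $[\D-\psi\cdot y,e(s)]$ solves the same equation with initial value zero, so it vanishes. Thus $de=-[A-\psi\cdot y,e]$. By the proof of Lemma \ref{l:dens}, $\dens(de)$ is a sum of $y$-derivatives of expressions in the domain of $J$. These are annihilated by $\int_{V_x}J$, so $d\Phi(\D)=0$. The same argument over $M\times[0,1]$ gives the second statement.
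\end{proof}

\begin{prop}\label{p:todd}
$\Phi(\D_0)=\Theta$.
\end{prop}

\begin{proof}
Fix $x\in M$, and use frames in which the connection forms of $V$ and $E$ vanish at $x$. The connection in $\D_0$ has curvature $(\nabla^E)^2-(Ry)\cdot\partial_y$, and $[\sigma,\psi\cdot y]=i\psi\cdot\partial_\xi\sigma$. Since $R$ is antisymmetric, at $x$ we have
$$(\D_0-\psi\cdot y)^2=\mathcal F(\xi)-y\cdot\ell(\xi),\qquad \ell(\xi)=\lambda-iR\xi .$$
Here $\mathcal F$ is the curvature $(\nabla^E+v\sigma)^2$ on $V^*$, with each $d\xi_i$ replaced by $-i\psi_i$. It does not depend on $y$.

We look for the heat symbol in the form $e^{y\cdot\nu_s}U_s$, where $\nu_s$ is a vector of even scalars and neither $\nu_s$ nor $U_s$ depends on $y$. Composition on the left with a symbol $a$ then multiplies by the Taylor series $a(y,\xi-i\nu_s)$. So the heat equation becomes
$$\dot\nu_s=\ell(\xi-i\nu_s)=\ell(\xi)-R\nu_s,\qquad \dot U_s=-\mathcal F(\xi-i\nu_s)\,U_s,$$
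with $\nu_0=0$ and $U_0=1$. Hence
$$\nu_s=\frac{1-e^{-sR}}{R}\,\ell(\xi),$$
and $U_1$ is a power series in $\ell(\xi)$ with constant term $e^{-\mathcal F(\xi)}$.

Put $C=(1-e^{-R})/R$. For fixed $\xi$, translate $\lambda$ by the nilpotent element $iR\xi$. This replaces $\ell(\xi)$ by $\lambda$. For $\alpha\neq0$ the expression $(C\lambda)^\alpha e^{y\cdot C\lambda}$ is a $y$-derivative. Since $C$ is invertible, only the constant term of $U_1$ survives $\int_{V_x}J$. By \eqref{e:J} and Taylor expansion in the nilpotent matrix $C-1$,
$$J(e^{y\cdot C\lambda}\psi_1\cdots\psi_n)=\varepsilon_n\,\delta(C^Ty)=\varepsilon_n(\det C)^{-1}\delta(y)=\varepsilon_n\Td\cdot\delta(y).$$
The coefficient of $\psi_1\cdots\psi_n$ in $e^{-\mathcal F}$ is $(-i)^n$ times that of $d\xi_1\cdots d\xi_n$ in $e^{-(\nabla^E+v\sigma)^2}$. It has $j=n$. So it is retained by $\dens$, and its integral is independent of $v$. As $(2\pi)^{-n}(-i)^n=(2\pi i)^{-n}$, the result is $\Theta$.
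\end{proof}

\begin{prop}\label{p:centre}
Let $\A=\nabla+P$. There is a local form $\Xi''$, polynomial in $t^{-1/2r}$, such that
$$\Phi(\D_1)^{\tp}=\dens\exp(-\A_t^2)+(d\,\Xi'')^{\tp}.$$
\end{prop}

\begin{proof}
Let $(z,x)$ be fibred coordinates on $M$ and let $w$ be a second copy of the fibre coordinate. Choose the frame of $V$ with the orientation of these coordinates, and write $y=y(z,x,w)$ for $\exp_x^{-1}(w)$. By Lemma \ref{l:dens} we may compute \eqref{e:Phi} with $w$ as fibre variable, in a frame of $E$ depending only on $(z,w)$. Then $\D_1=d+A(z,w,\xi,v)$, where $A$ is the local expression for $\A_t$. In particular $F=\D_1^2$ is the symbol of $\A_t^2$, and contains neither $x$ nor $dx$.

The distribution
$$\mathcal K(x,w)=\Big(J\dens\exp\big(-(\D_1-\psi\cdot y)^2\big)\Big)^{\tp}$$
is a finite sum of smooth multiples of the $(\partial^\alpha\delta)(y(z,x,w))$. Hence
$$(L\phi)(w)=\int_x\phi(x)\,\mathcal K(x,w)$$
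defines a vertical differential operator $L$ from functions to densities, with local coefficients. On each fibre $\int\phi\,\Phi(\D_1)^{\tp}=\int L\phi$. We claim that
\begin{equation}\label{e:L1}
L1=\dens\exp(-F).
\end{equation}

Let $d'=d_x+\lambda\cdot\partial_\psi$, and put
$$g=d'(\psi\cdot y)=\lambda\cdot y-\psi\cdot d_xy .$$
Then $(\D_1-\psi\cdot y)^2$ equals $F-g$ plus terms which contain a factor $\psi_i$ but no $dx$. Every $dx$ in $g$ is accompanied by a factor $\psi_i$. So these extra terms cannot contribute to the coefficient of $dx^1\cdots dx^n$, and we drop them. By Lemma \ref{l:formal},
$$\dens\exp(-(F-g))=e^g\,Q,$$
where $Q$ is a polynomial in the quantities $\partial_w^\alpha g=d'(\psi\cdot\partial_w^\alpha y)$. Its coefficients do not involve $x$, $\psi$ or $\lambda$, and its constant term is $\dens\exp(-F)$. Since $d'g=0$, each non-constant monomial contributes a $d'$-exact term to $e^gQ$. For fixed $w$, the map $J$ turns this into $d_x$ of a current supported at $x=w$, whose integral over $x$ is zero. For the constant term we use
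$$\int_x J(e^g)=\int\delta(y)\det(-\partial y/\partial x)\,dx=1 .$$
This proves \eqref{e:L1}.

Now write $L\phi=\sum_m\langle L_m,(\nabla^V)^m\phi\rangle$, using vertical covariant derivatives, with uniquely determined symmetric tensor densities $L_m$. Then $L_0=L1$, and integration by parts gives
$$\Phi(\D_1)^{\tp}=L_0+\mathrm{div}\,Y,\qquad Y=\sum_{m\geq1}(-1)^m\,\mathrm{div}^{m-1}L_m .$$
Using the horizontal distribution, regard the vector density $Y$ as a twisted form $\Xi''$ on $M$ of vertical degree $n-1$. Then $(d\,\Xi'')^{\tp}=\mathrm{div}\,Y$.
\end{proof}

Define the forms $\Xi_j$ by
\begin{equation}\label{e:Xi}
\sum_j t^{-j/2r}\,\Xi_j=\Xi'-\Xi''.
\end{equation}
Lemma \ref{l:diagonal} and Propositions \ref{p:closed}--\ref{p:centre} give \eqref{e:main}. Integration over the fibre gives \eqref{e:mainint}, and with \eqref{e:scott} this gives \eqref{e:maintrans}.

\vskip 2mm

We shall use several times that for an odd involution $c$,
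\begin{equation}\label{e:symmetry}
[c,X]=0\quad\Longrightarrow\quad X=\tfrac12[c,cX]\quad\Longrightarrow\quad\Str X=0 .
\end{equation}
Call the data \emph{symmetric} on an open subset of $M$ if there $E^+=E^-$ as Hermitian bundles with connection, and $P^+$ and $P^-$ have the same complete symbol.

\begin{lem}\label{l:properties}
The forms $\Xi_j$ commute with base change and are additive for direct sums. Twisting by a Hermitian bundle with connection $G$ on $B$ multiplies them by $\ch(G,\nabla^G)$. They vanish wherever the data are symmetric.
\end{lem}

\begin{proof}
The first assertion is clear from the construction. Twisting adds to each curvature the term $(\nabla^G)^2$, which commutes with the other terms. For symmetric data, $c=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$ supercommutes with $\D_0$, $\D_1$ and $\psi\cdot y$. So all the matrix supertraces vanish by \eqref{e:symmetry}.
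\end{proof}

\section{Zeta Forms and Zeta-Chern Forms}

In this section we finish the proof of Theorem \ref{t:1}, and prove Theorem \ref{t:2} and Proposition \ref{p:sharp}. The first step is to realize a prescribed expansion of heat type by functions of $P^2$.

\begin{lem}\label{l:realize}
Let $L\in\N$, and let $f(u)$ be a form on $B$ with an expansion of heat type. There is a canonical finite linear combination $Q$ of the operators
$$Q_\beta=P^2(1+P^2)^{-1-\beta-n/2r}\quad(\beta\leq L),\qquad P^{2m}e^{-P^2}\quad(1\leq m\leq L+1),$$
with forms on $B$ as coefficients, such that $\Tr(Qe^{-uP^2})=f(u)+O(u^{L+\epsilon})$.
\end{lem}

\begin{proof}
The operator $Q_\beta$ is classical of order $-n-2r\beta$ \cite{Se}. By the proof of Lemma \ref{l:heattype}, the non-smooth terms of $\Tr(Q_\beta e^{-uP^2})$ have exponents in $\beta+\N/2r$. The term with exponent $\beta$ comes from the principal symbol. Passing to polar coordinates, we see that it is the non-smooth term of
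$$c\int_1^\infty\nu^{-\beta-1}e^{-u\nu}\,d\nu,\qquad c=\frac{(2\pi)^{-n}}{2r}\int_{|\xi|=1}\mathrm{tr}\,|\sigma|^{-n/r}>0,$$
where the last integral is over the cosphere bundle of the fibre. This term is $c\,\Gamma(-\beta)u^\beta$ if $\beta\notin\N$, and $-c\,(-u)^\beta\log u/\beta!$ if $\beta\in\N$. Its coefficient vanishes nowhere on $B$.

We can therefore cancel the non-smooth terms of $f$ with exponent at most $L$, in increasing order, by unique multiples of the $Q_\beta$. This takes finitely many steps. There remains a polynomial of degree at most $L$, plus $O(u^{L+\epsilon})$. The $l$th derivative of $\Tr(P^{2m}e^{-P^2}e^{-uP^2})$ at $u=0$ is $(-1)^l\Tr(P^{2(m+l)}e^{-P^2})$. The Hankel matrix
$$\big(\Tr(P^{2(m+l)}e^{-P^2})\big)_{1\leq m\leq L+1,\ 0\leq l\leq L}$$
is positive definite, because $P^2$ has infinitely many distinct positive eigenvalues. So a unique combination of the $P^{2m}e^{-P^2}$ cancels the polynomial.
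\end{proof}

Let $\A=\nabla+P$, and let $W$ be a $\pdo$ of odd total parity and positive form degree. The transgression formula reads
\begin{equation}\label{e:CS}
\begin{gathered}
\ch((\A+W)_t)=\ch(\A_t)+d\CS_t(W),\\
\CS_t(W)=-\int_0^1\Str\big(W_t\,e^{-(\A+\theta W)_t^2}\big)\,d\theta .
\end{gathered}
\end{equation}
We construct $W=\sum_{k\geq1}W_{[2k-1]}$, by induction on $k$, so that
\begin{equation}\label{e:target}
\CS_t(W)=-\sum_jt^{-j/2r}\gamma_j+O(t^\epsilon).
\end{equation}
Both sides are odd forms. Undoing the rescaling gives
\begin{align*}
t^{k-1}\CS_t(W)_{[2k-1]}&=-\int_0^1\Str\big(We^{-t(\A+\theta W)^2}\big)_{[2k-1]}\,d\theta\\
&=-\Str(W_{[2k-1]}e^{-tP^2})+g_k(t).
\end{align*}
The form $g_k$ involves only $W_{[1]},\ldots,W_{[2k-3]}$, and by Lemma \ref{l:heattype} it has an expansion of heat type. Apply Lemma \ref{l:realize} with $L=k-1$ and
$$f(t)=g_k(t)+\sum_jt^{k-1-j/2r}(\gamma_j)_{[2k-1]},$$
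and let $W_{[2k-1]}=Q\tau$. Then \eqref{e:target} holds in degree $2k-1$.

Set $\B=\A+W$. Equations \eqref{e:mainint}, \eqref{e:CS} and \eqref{e:target} prove \eqref{e:limit}. No choices were made, and each step commutes with base change. Since $W\Pi=0$, the superconnections $\A$ and $\B$ induce the same connection on $\Ker P$ when this is a bundle.

\vskip 2mm

We turn to the zeta forms. For any superconnection $\A'$ adapted to $P$,
\begin{equation}\label{e:scaling}
\Str(e^{-u(\A')^2})_{[2k]}=u^k\ch(\A'_u)_{[2k]} .
\end{equation}
By \eqref{e:duhamel} this form grows at most polynomially as $u\to\infty$.

Suppose that $\Ker P$ has constant dimension. Split the contour integral for $e^{-u(\A')^2}$ into the part around $0$ and the part around the positive spectrum. The supertrace of the first part is a polynomial $p(u)$, and that of the second decays exponentially. Only the second part enters the complex powers, so for large $\mathrm{Re}\,s$
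$$\Gamma(s)\,\zeta((\A')^2,s)=\int_0^\infty u^{s-1}\big(\Str(e^{-u(\A')^2})-p(u)\big)\,du .$$
One has $\ch(\A'_u)\to\ch(\Ker P,\nabla^0)$ as $u\to\infty$ \cite[Chapter 9]{BGV}, \cite[\S4]{Sc}. By \eqref{e:scaling}, the coefficient of $u^k$ in $p_{[2k]}$ is therefore $\ch(\Ker P,\nabla^0)_{[2k]}$.

Take $\A'=\A$ or $\B$. By \eqref{e:mainint} and \eqref{e:limit} there is no term $u^k\log u$ in \eqref{e:scaling}. So $\Gamma(s)\zeta((\A')^2,s)_{[2k]}$ has at most a simple pole at $s=-k$, with residue
$$\big(\LIM_{u\to0}\ch(\A'_u)-\ch(\Ker P,\nabla^0)\big)_{[2k]} .$$
The residue of $\Gamma(s)$ there is $(-1)^k/k!$. This proves the regularity at $s=-k$, together with \eqref{e:mainzeta} and \eqref{e:Bzeta}. Theorem \ref{t:1} is proved.

Now drop the condition on the kernel. For $\mu>0$ and $t>0$,
$$\zeta(\B_t^2+\mu,s)_{[2k]}=\frac1{\Gamma(s)}\int_0^\infty u^{s+k-1}e^{-\mu u}\ch(\B_{ut})_{[2k]}\,du .$$
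By \eqref{e:limit} the integral converges for $\mathrm{Re}\,s>-k$, and has at most a simple pole at $s=-k$, with residue $\Omega_{[2k]}$. Hence $Z(\B^2+\mu)=\Omega$.

Finally, $\log c_\zeta(\B_t)=-\partial_s\zeta(\B_t^2+1,s)|_{s=0}$. In degree zero the zeta form is the constant $\mathrm{ind}\,P^+$, and contributes nothing. For $k\geq1$ we obtain
$$\log c_\zeta(\B_t)_{[2k]}=-\int_0^\infty u^{k-1}e^{-u}\ch(\B_{ut})_{[2k]}\,du .$$
By dominated convergence this tends to $-(k-1)!\,\Omega_{[2k]}$ as $t\to0+$. This proves \eqref{e:chern} and completes the proof of Theorem \ref{t:2}.

\begin{proof}[Proof of Proposition \ref{p:sharp}]
Let $B=\R^2$, let the fibre be $\R^2/2\pi\mathbb Z^2$, and let $E^\pm$ be trivial line bundles. Define $P^+e^{ik\cdot x}=p_ke^{ik\cdot x}$, where $p_0=0$ and
$$p_k=|k|\exp\big(z_1+iz_2(|k|^{-1}+|k|^{-2})\big)\qquad(k\neq0).$$
The principal symbol $e^{z_1}|\xi|$ depends on $\xi$ only through $|\xi|$. Its Chern character form therefore contains no term in $d\xi_1d\xi_2$, and $\Theta=0$ for all choices of connections.

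Put $u=te^{2z_1}$. For $\A=d+P$ the Fourier modes decouple, and
\begin{align*}
\ch(\A_t)_{[2]}&=\sum_k te^{-t|p_k|^2}dp_k\wedge d\bar p_k
=-2iu\sum_{k\neq0}(|k|+1)e^{-u|k|^2}\,dz_1dz_2\\
&=-i\big(\pi^{3/2}e^{-z_1}t^{-1/2}+2\pi+O(t)\big)\,dz_1dz_2
\end{align*}
by Poisson summation. By \eqref{e:CS}, passing to $\A+W$ adds $-d\Str(W_{[1]}e^{-tP^2})$ in degree two. If $W_{[1]}$ is a differential operator, this supertrace is $\sum_kq(k)e^{-u|k|^2}$ for a polynomial $q$ with one-form coefficients. By Poisson summation it is a combination of $t^{-1},t^{-2},\ldots$, up to $O(t^\infty)$. The terms in $t^{-1/2}$ and $t^0$ are therefore unchanged.
\end{proof}

\section{The Transgression Form in Differential $K$-Theory}

In this section we prove Theorem \ref{t:3}. Base manifolds are compact, possibly with boundary or corners.

The group $\widehat K(B)$ is generated by triples $[G,\nabla^G,\phi]$. Here $G$ is a Hermitian super bundle with unitary connection, and $\phi$ is a complex odd form modulo exact forms. The relations express additivity, the change of sign under reversal of the grading, and the exchange of a change of connection for its Chern--Simons form. The \emph{curvature} of a triple is $\ch(G,\nabla^G)+d\phi$. Dividing $\phi_{[2k-1]}$ by $(2\pi i)^k$ and taking real parts leads to the group of \cite{FL}. We use two facts from \cite[\S2]{FL}.

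\begin{enumerate}
\item[(K1)] A class on $B\times[0,1]$ whose curvature is pulled back from $B$ has equal restrictions to the two ends.
\item[(K2)] The classes with zero curvature and zero image in $K(B)$ form the group $T(B)=H^{\rm odd}(B;\Cf)/\ch K^1(B)$, on which $K(B)$ acts through $\ch$.
\end{enumerate}

We first define the topological index. The vertical tangent bundle of $q:V^*\to B$ is the pull-back of $V\otimes\Cf$. Give it the $K$-orientation of \cite{AS1,AS4} and the connection $\nabla^V$. There is then an integration map $q_!:\widehat K_c(V^*)\to\widehat K(B)$ on classes with compact support. It is defined by embedding the fibres in Euclidean space, multiplying by a differential Thom class, extending by zero and desuspending \cite{HS,Bu,FR}. It covers the topological index in $K$-theory, and acts on curvatures by $(2\pi i)^{-n}\int_{V^*/B}\Td\wedge(\cdot)$. It commutes with base change, with products by classes from $B$, and with extension by zero from open subsets.

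Let $\varphi=\sigma/|\sigma|$. On the pull-back of $E$ to $V^*$ take the unitary connection
$$\nabla^\sigma=(1-\tfrac12\chi)\nabla^E+\tfrac12\chi\,\varphi^*\nabla^E .$$
For $|\xi|\geq1$ the isomorphism $\varphi$ is parallel, so $(E,\nabla^\sigma,\varphi)$ defines a class in $\widehat K_c(V^*)$. Let $\kappa$ be the Chern--Simons form of the broken line of superconnections with vertices
$$\nabla^\sigma,\qquad\nabla^\sigma+\chi\sigma,\qquad\nabla^E+\chi\sigma .$$
The first segment contributes nothing where $|\xi|\geq1$, by \eqref{e:symmetry} with $c=i\tau\varphi$. The second contributes a rapidly decreasing form. We set
$$\Ind_t(\sigma)=q_![E,\nabla^\sigma,\varphi]+\Big[0,\,0,\,(2\pi i)^{-n}\int_{V^*/B}\Td\wedge\kappa\Big].$$
Replacing $\sigma$ by $\chi\sigma$ only reparametrizes the radial integral in \eqref{e:AS}. So this class has curvature $\Omega$.

For the analytic index we stabilize, as in \cite{AS4} and \cite[\S9.5]{BGV}. Let $G$ be a Hermitian bundle with connection on $B$, and let $j:G\to\pi_*(E^-)$ be a smooth bundle map. Let $P_j$ be the odd self-adjoint family on $\pi_*(E)\oplus G$, with $G$ even, for which $P_j^+=P^++j$. The entries involving $G$ are treated as smoothing operators, and Section 2 and \eqref{e:scott} apply as before. If $\Ker P_j$ has constant dimension, put
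$$I(j)=[\Ker P_j,\nabla^0,\eta(\nabla\oplus\nabla^G+P_j)-\gamma_0]-[G,\nabla^G,0].$$
By \eqref{e:scott}, \eqref{e:mainint} and Lemma \ref{l:compare}, this class has curvature $\Omega$. One can always choose $j$ so that $P_j^+$ is onto. For such $j$ we define $\Ind_a(P)=I(j)$.

We need the dependence of $\eta$ on the connection. Suppose that $\Ker P$ has constant dimension. Let $\omega$ be a one-form with values in even $\pdo$s, such that $\Pi\omega\Pi=0$. Applying \eqref{e:scott} to $\nabla+\theta\omega+P$ over $B\times[0,1]$ gives
\begin{equation}\label{e:variation}
\eta(\nabla+\omega+P)-\eta(\nabla+P)\equiv\LIM_{t\to0}\CS_t(\omega)
\end{equation}
modulo exact forms. The same holds for $P_j$.

\begin{lem}\label{l:analytic}
The class $\Ind_a(P)$ is independent of $j$. If $\Ker P$ has constant dimension, it equals $[\Ker P,\nabla^0,\widehat\eta\,]$.
\end{lem}

\begin{proof}
Let $j_0$ and $j_1$ both give surjective operators. Then so does $j_0\oplus\theta j_1$ for $0\leq\theta\leq1$. By (K1), $I(j_0\oplus j_1)=I(j_0\oplus0)=I(j_0)$. By symmetry this is also $I(j_1)$.

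For the second statement take $G=\Ker P^-$ with its connection $\nabla^0$, and let $j$ be the inclusion. Then $\Ker P_j=\Ker P^+$, and we must show that $P$ and $P_j$ have the same $\eta$ modulo exact forms. Let $\nabla+\omega$ be the block diagonal part of $\nabla$ with respect to $\Pi$. For this connection the two forms $\eta$ are equal, since the block $G\oplus\Ker P^-$ contributes nothing by \eqref{e:symmetry}. By Lemma \ref{l:compare}, the right side of \eqref{e:variation} is the same for $P$ and for $P_j$.
\end{proof}

Fix $n$ and $r$, and put $\Delta(P)=\Ind_a(P)-\Ind_t(\sigma)$. Its curvature is zero. Its image in $K(B)$ is zero by the index theorem for families \cite{AS4}. So $\Delta(P)\in T(B)$ by (K2).

By Lemma \ref{l:properties} and the properties of $q_!$, the class $\Delta(P)$ is additive and commutes with base change and with twisting by bundles from $B$. Since $T$ is a homotopy functor, $\Delta(P)$ is unchanged by deformations of $P$ and of the geometric data. Suppose that $E^+=E^-$ with the same connection, and that $P^+=P^-$ is positive. Then both indices vanish, by \eqref{e:symmetry} and Lemma \ref{l:properties}. Now $K_c(V^*)$ is the group of homotopy classes of elliptic symbols of order $r$ modulo symbols of this kind \cite[\S2]{AS1}. Hence $\Delta$ defines a $K(B)$-linear homomorphism
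$$\Delta:K_c(V^*)\longrightarrow T(B)$$
which commutes with base change. We must show that it is zero.

Suppose first that $\pi$ has a section $\rho$. Let $\Oo\subset\rho^*V$ be a bundle of small open discs. By the exponential map it is an open subset of $M_1=M$. It is also an open subset of the sphere bundle $M_2=S(\rho^*V\oplus\R)$. The Thom class of $V^*|_\Oo\cong\rho^*V\otimes\Cf$ extends by zero to symbol classes $b_1$ and $b_2$ for these two fibrations.

\begin{lem}\label{l:bott}
$\Delta(b_1)=\Delta(b_2)=0$.
\end{lem}

\begin{proof}
The pair $(M_2,b_2)$ is pulled back from the Grassmannian of $n$-planes in $\R^N$ for a large odd $N$. This manifold has no odd complex cohomology, so $\Delta(b_2)=0$. It remains to compare the two fibrations.

The Thom class is associated with an $O(n)$-equivariant class on the cotangent bundle of a disc. As in \cite{AS1}, represent the latter by an invariant elliptic operator of order zero between product bundles. We may arrange that it commutes with the characteristic function of a smaller closed disc, and is a unitary bundle isomorphism outside that disc. The partial isometry in its polar decomposition has the same properties. It induces a family $F:E^+\to E^-$ of classical $\pdo$s on $\Oo$. The kernel and cokernel of $F$ have constant dimension, and are supported in a closed disc bundle $\mathcal C\subset\Oo$.

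Extend $E^+$ to $M_i$ as a pull-back from $B$. Extend $E^-$ by identifying it with $E^+$ outside $\mathcal C$, so that $F$ extends as the identity. Choose geometric data on $M_1$ and $M_2$ which agree on $\Oo$, with $\nabla^{E^+}=\nabla^{E^-}$ outside $\mathcal C$. Let $L_i$ be the vertical Bochner Laplacian of $E^+$ on $M_i$, and let $\Pi$ project onto $\Ker F\oplus\Ker F^*$. Set
$$P_i^+=F\,(1-\Pi)(1+L_i)^{r/2}(1-\Pi).$$
Then $P_i$ has symbol class $b_i$, kernel projection $\Pi$, and sign
$$S=\begin{pmatrix}0&F^*\\F&0\end{pmatrix}.$$
The complete symbols of $P_1$ and $P_2$ agree on $\Oo$. Outside $\mathcal C$ the data are symmetric, and $\varphi$ is parallel and independent of $\xi$. It follows that the two topological indices agree. So do the two kernel bundles with their connections and, by Lemma \ref{l:properties}, the two forms $\gamma_0$.

To compare the forms $\eta$, take the block diagonal part of $\nabla$ with respect to $\Pi$. On the complement of the kernel, average it with its conjugate by $S$. The result is a connection $\nabla+\omega$ for which $\Pi$ and $S$ are parallel, and $\Pi\omega\Pi=0$. The $\pdo$ $\omega$ has kernel supported in $\mathcal C\times_B\mathcal C$, and is the same for $i=1,2$. By \eqref{e:symmetry} with $c=i\tau S$ on the complement of the kernel, $\eta(\nabla+\omega+P_i)=0$. So \eqref{e:variation} gives
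$$\eta(\nabla+P_i)\equiv\LIM_{t\to0}\int_0^1\Str\big(\omega\,e^{-(\nabla+\theta\omega+vP_i)^2}\big)\,d\theta .$$
The supertrace is unchanged if we multiply the operator on both sides by a function compactly supported in $\Oo$ and equal to $1$ near $\mathcal C$. The two operators so obtained have the same formal symbol and are equal at $v=0$. By Lemma \ref{l:compare}, the right side does not depend on $i$. Hence the analytic indices agree as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Let $\alpha\in K_c(V^*)$. Choose an embedding $e:M\to\R^{2m}$, and let $\beta\in K_c(\R^{2m})$ be the Bott class. Pull the fibration back to $B'=B\times S^{2m}$. Multiplication by $\beta$ maps $T(B)$ injectively into $T(B')$, by Bott periodicity. So it is enough to show that $\Delta(\alpha\beta)=0$.

Let $U\subset B\times\R^{2m}$ be a fibrewise open tubular neighbourhood of $(\pi,e)(M)$. Its retraction $\rho:\overline U\to M$ is a map over $B$. That is, it is a section over $\overline U$ of the pulled-back fibration. Let $\Oo$ be the corresponding disc bundle over $U$, and let $b$ be the symbol class over $\overline U$ given by the Thom class. By Lemma \ref{l:bott}, $\Delta(b)=0$.

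The set $\Oo\subset M\times\R^{2m}$ is an open neighbourhood of the graph of $e$. The class $\beta$ can be supported in an arbitrarily small ball. The translation $(x,p)\mapsto(x,p+e(x))$ is properly homotopic to the identity. Hence $\alpha\beta$ is the extension by zero of a class in $K_c(V^*|_\Oo)$. By the Thom isomorphism this class is $b\cdot w$ for some $w\in K_c(U)$.

It remains to apply linearity to the compactly supported class $w$. A finite complex over $B$ is homotopy equivalent to a compact manifold with boundary mapping smoothly to $B$. So $\Delta$ extends to finite complexes over $B$, and remains natural and linear. Attach a second copy $\overline U_2$ of $\overline U$ to $B'$ along $\overline U\setminus U$, and put
$$X=B'\cup\overline U_2,\qquad X'=\overline U\cup\overline U_2\subset X .$$
These complexes retract onto $B'$ and $\overline U$ respectively. Consequently the kernels of $T(X)\to T(B')$ and $T(X')\to T(\overline U)$ are both equal to
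$$H^{\rm odd}_c(U_2;\Cf)/\ch K^1_c(U_2),$$
and restriction from $X$ to $X'$ identifies them.

Let $\tilde\alpha$ be the symbol class over $X$ obtained by placing $b\cdot w$ over $U_2$ and extending by zero. It vanishes over $B'$, so $\Delta(\tilde\alpha)$ lies in the first of these kernels. Over $X'$ it is the product of the pull-back of $b$ with an element of $K(X')$. Since $\Delta(b)=0$, the restriction of $\Delta(\tilde\alpha)$ to $X'$ vanishes. Therefore $\Delta(\tilde\alpha)=0$. Restricting to $(B'\setminus U)\cup U_2\cong B'$ gives $\Delta(\alpha\beta)=0$.

Thus $\Ind_a(P)=\Ind_t(\sigma)$. The last statement of the theorem follows from Lemma \ref{l:analytic}.
\end{proof}

\noindent{\bf Remark.} The same argument shows that $\gamma_0$ is unique modulo exact forms on compact bases. Suppose that another local construction, with the properties in Lemma \ref{l:properties}, gives for all families an odd form $\gamma_0'$ with $d\gamma_0'=d\gamma_0$. The class of $\gamma_0'-\gamma_0$ then defines a natural $K(B)$-linear map $K_c(V^*)\to H^{\rm odd}(B;\Cf)$. By locality it takes the same value on $b_1$ and $b_2$. The proof above, with $H^{\rm odd}$ in place of $T$, shows that it vanishes.

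\end{document}
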